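# Comment on the sampling of degenerate ground states of 3d ±J spin glasses by slow annealing

Claude

*Autonomous unpublished manuscript*

In a Comment [1] on a genetic-algorithm study [2] of the three-dimensional ±J spin glass, Sandvik found that annealing runs on $4^3$ spins can reach the correct energy and still weight the ground states unequally. The distortion faded as the cooling was slowed. Later simulations confirmed the bias [3,4] and its removal by slow cooling on small lattices [4,5], and similar effects occur in quantum annealing [6]. The closest analytical results that I know of are a mean-field law for the selection of modes at finite cooling rate [7] and running-time bounds for specially constructed graphs [8]. I know of no theorem on the bias for the random ±J model itself. Here I prove that in a large sample slow cooling does not cure it. For all but exponentially rare bond configurations, the annealed and the uniform ground-state distributions become mutually singular, even if every run that misses the ground-state energy is discarded.

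The model has $H=-\sum J_{xy}\sigma_x\sigma_y$ on a periodic cubic lattice of $N=L^3$ sites. The couplings are independent and equal $-1$ with probability $p\in(0,1)$, and $+1$ otherwise. A run starts from uniformly random spins. Spin $x$ flips at the Metropolis rate $c_x=\min(1,e^{-\beta\Delta_xH})$, so that one time unit is one sweep. The schedule $\beta(t)$, $0\le t\le T$, is a nondecreasing step function with finite final value $\beta_f$, and $\mu_t$ is the law at time $t$. Put
$$k=\ln T,\qquad m=\ln\ln T .$$
I call the schedule *slow* if, for every $b\in[0,m^3]$, it spends at least $e^{\sqrt k}$ sweeps with $\beta\in[b,b+1]$. An example is the ladder of Ref. [1], with steps $\Delta\beta=0.01$ and $2^n$ sweeps per step, continued up to $\beta=n$ for any large $n$.

The run stores a configuration of lowest energy among those visited during $[t_r,T]$, with ties broken in any way. Here $t_r$ is either $T$ or any time after which $\beta>m^3+1$. Let $G$ be the set of ground states, $\rho$ the uniform law on $G$, and $\nu$ the law of the stored configuration given that it lies in $G$.

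**Theorem.** *There is an absolute constant $T_0$ with the following property. For every slow schedule with $T\ge T_0$ and every $p$ there is $c>0$ such that, for all large $L$ and with probability at least $1-e^{-cN}$ over the couplings,*
$$\|\nu-\rho\|_{\rm TV}\ \ge\ 1-e^{-cN},\tag{1}$$
$$\frac1{3N}\sum_{\langle xy\rangle}\big(\langle\sigma_x\sigma_y\rangle_\nu-\langle\sigma_x\sigma_y\rangle_\rho\big)^2\ \ge\ c .\tag{2}$$

In terms of the mean link overlaps between independent replicas drawn from the indicated laws, (2) reads $q_{\nu\nu}-2q_{\nu\rho}+q_{\rho\rho}\ge c$. For $p=1/2$ and even $L$ the theorem also holds under the constraint $\sum J_{xy}=0$ used in Ref. [1], since that event has probability of order $N^{-1/2}$.

The proof uses rare regions in the manner of Griffiths [9]. Each region is a stack of thick ferromagnetic slabs, whose aligned and alternating arrangements have exactly the same energy. Only the alternating one has a large ground-state entropy. The slabs freeze early, however, and aligning them at that time costs much less than this entropy. Below, $C$ and $O(\cdot)$ denote absolute constants and $T$ is large.

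I first show that a region can be cut out of its surroundings at a surface cost, although the probabilities involved are exponentially small.

**Lemma 1.** *On a finite graph of degree at most six with couplings in $\{0,\pm1\}$, changing one coupling changes $\ln\mu_t(\sigma)$ by at most $\kappa=Te^{48\beta_f}$, for all $\sigma$ and $t\le T$.*

*Proof.* Give each site an independent rate-one Poisson set of flip times in $[0,t]$, and read off a trajectory backwards from $\sigma$. Up to a factor independent of the couplings, $\mu_t(\sigma)$ is the expectation of
$$W=\prod_{\rm flips}c_x\ \exp\int_0^t\sum_x(1-c_x)\,ds .$$
Let $E_W$ denote expectation under the law tilted by $W$, and let $n_x$ be the number of flips at $x$. Deleting all flips at $x$ removes factors that are at most 1. It changes the factor of each neighbouring flip by at most $e^{4\beta_f}$ and the exponent by at most $7T$. The untilted probability of no flip at $x$ is $e^{-t}$. Hence, for $\lambda>0$,
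$$E_W[e^{\lambda n_x}\mid\text{flips at other sites}]\le\exp\Big(4\beta_f\sum_{y\sim x}n_y+7T+Te^\lambda\Big).$$
Take $\lambda=48\beta_f$, apply Jensen's inequality and maximize over $x$. This gives $\max_xE_Wn_x\le T(7+e^\lambda)/(24\beta_f)$. Changing $J_{xy}$ lowers $\ln W$ by at most $4\beta_f(n_x+n_y)+2T$, so a second use of Jensen's inequality proves the claim. ∎

To build the region, choose multiples of 4, $h\in[m^{3/2},2m^{3/2}]$ and $w\in[4k,5k]$, and a multiple of 8, $a\in[m^7,2m^7]$. Let $\ell$ be the least multiple of $aw$ with $\ell\ge\kappa kT$, and put $A=\ell^3$.

The *stack* $\Lambda$ occupies $0\le x,y<\ell$. From $z=0$ upwards it consists of *slabs* $0,\dots,\ell$ of thickness $w$, separated by *gaps* of thickness $h$. Thus $A$ is the total area of the gaps, and $|\Lambda|\le6kA$. Attach the gap sites with $x\equiv2,3,4,5\pmod 8$ to the slab below and the others to the slab above, so that each slab becomes a comb. The *island* $I$ consists of the odd combs and a wall of thickness 4 that covers the face $x=\ell-1$ of $\Lambda$ from outside. The *block* $B$ is $\Lambda$ with a margin of eight layers on every side.

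The couplings in $B$ are $+1$, with two exceptions.

1. Call a bond *crossing* if it joins $I$ to its complement. Since $I$ is a union of $2\times2\times2$ cubes with even lowest corners, crossing bonds come in parallel groups of four. Within each group, pair bonds in the directions $x,y,z$ along $y,z,x$, respectively. The bond with odd coordinate along the pairing direction gets coupling $-1$. *Mark* the plaquette spanned by each pair.
2. Call a gap site *soft* if $(x,y,z)\equiv(2,2,1)\bmod(8,4,4)$. Both its vertical bonds get coupling $-1$. Mark the plaquettes spanned at this site by the directions $(-y,+z)$ and $(+x,-z)$.

Marked plaquettes share no bond. Under rule 1 each edge of a small cube can be used by only one of its faces. Rule 2 uses $y$-bonds between different cubes, $z$-bonds away from $y=0,\ell-1$, and $x$-bonds at $x\equiv2,3$ below the top layer of a gap. Rule 1 uses none of these.

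Call the remaining bonds *plain*. Each marked plaquette contains exactly one negative bond, so, as in frustrated-loop constructions [10],
$$\hat H:=H-H(+)=2\,\#\{\text{unsatisfied plain bonds}\}+4\,\#\{\text{marked plaquettes with three unsatisfied bonds}\},$$
where $+$ denotes the all-plus state. I call these terms *violations*. The same formula holds for $\Lambda$ alone with free boundaries, using the marked plaquettes contained in it. In $\Lambda$ every site has more positive than negative bonds, so a flip out of $+$ costs at least 2.

Divide the gaps into *columns* of size $8\times4\times h$, aligned with the period. The slab sites directly above and below a column are its *caps*. In $\Lambda$, every non-soft site of a column is joined to a cap of its own comb by plain bonds. On the lines $(x,y)\equiv(2,1),(2,2),(3,2)$, go at most two steps down and then, unless a cap has been reached, sideways to the line $(3,1)$. On all other lines go vertically. A soft spin that is minus in an otherwise plus column violates the plaquette of its crossing bond.

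A column containing a minus spin therefore has a minus cap or a violation of its own. For a union $K$ of columns, let $D_K$ count its minus spins and $Q_K$ its minus caps, and let $E_K$ be the energy of the violations touching it. Then
$$E_K\ge D_K/(16h)-2Q_K .\tag{3}$$

Call a configuration of $B$ *clean* if it has no violation. Its outer layer is then constant. Let $\mathcal C$ be the set of clean configurations with outer layer plus. Fix as *probe* a crossing $x$-bond with $y\equiv0\pmod4$ in a central column. Then
$$|\mathcal C|\ge2^{hA/128},\qquad \#\{\xi\in\mathcal C:\ \text{the two probe spins agree}\}\le2^{O(k\ell^2)}.\tag{4}$$

For the first bound, reverse $I$ in the state $+$. This exchanges the satisfied and unsatisfied bond of each crossing pair, so the state stays clean. Each of the $hA/128$ soft sites now has three unsatisfied bonds, and these sites can be flipped independently.

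For the second bound, note that a site outside the gaps with no crossing bond has only plain bonds. Such sites connect the interiors of the odd slabs through the wall, and those of the even slabs to the outer layer. The probe spins are joined by plain bonds to two adjacent slabs. If they agree, all slabs and columns are plus away from the faces of $\Lambda$, which leaves only $O(k\ell^2)$ spins undetermined.

The main estimate says that annealing reaches the aligned state at a cost far below the entropy in (4).

**Proposition.** *For the stack with free boundaries, $\mu^\Lambda_t(+)\ge e^{-CmA}$ for all $t\in[t_r,T]$.*

Realize the dynamics by two rate-one Poisson clocks at each site, one for each sign. Every ring carries a uniform label $U\in[0,1]$ and sets the spin to its sign if $U\le e^{-\beta\Delta H}$. Call a minus ring *noisy* if $U\le k^{-40}$. When $\beta\ge20m$, only a noisy ring can turn a spin to minus while raising the energy.

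Whatever the gaps do, the minus spins of a slab then remain inside a set $M$ that contains them initially and evolves by these monotone rules:

- A noisy ring adds its site to $M$.
- Any other minus ring adds its site if at least three neighbours are in $M$ or outside the slab.
- A plus ring removes its site if at least three neighbours are in the slab but not in $M$.

The next lemma is a crude form of the zero-temperature erosion bound of Ref. [11]. The one after it uses the box merging of Ref. [12]. Put $\tau=k^7$.

**Lemma 2.** *Let $R$ be a box in a slab, with sides at most $5k$, that does not touch both horizontal faces. Suppose that during a period $\tau$ no noisy ring falls in $R$ and the adjacent slab sites stay outside $M$. Then $R\cap M$ is empty at the end, except on an event of probability at most $2^{-k^2}$ determined by the non-noisy rings in $R$.*

*Proof.* By monotonicity, start with $R$ full. Order its $x$-rows layer by layer, beginning on a side that is not at a slab face, and by increasing $y$ within a layer. Suppose that all rows before a given one are empty. They stay empty, since their sites have at most two neighbours in $M$ or outside the slab.

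Each site of the given row then has two transverse neighbours in the slab and outside $M$. In the worst case the other two are in $M$ and the row starts full. Its part in $M$ is an interval whose length rises at rate at most 2 and falls at rate 2, or at rate 1 from length 1. It vanishes in mean time at most $2(5k)^2$. All rows are thus emptied in mean time $O(k^4)$. Markov's inequality, applied to $k^2$ successive periods of length $k^5$, gives the claim. ∎

**Lemma 3.** *Start with all slabs plus and the gaps arbitrary. Run for at most $T$ sweeps with any time-dependent $\beta\ge20m$. Then the expected number of minus spins in the slabs is at most $k^{-18}A$.*

*Proof.* Take a site $x$ more than $100T$ from the lateral faces. Influence travels along chains of rings at neighbouring sites. A chain of length $j=\lceil100T\rceil$ ending at $x$ has probability at most $(12T)^j/j!\le e^{-T}$. Up to this error we may run $M$ on a laterally infinite slab and keep only the noisy rings within distance $100T$ of $x$. Their expected number is at most $T^3$.

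Assign to each noisy ring $(y,s)$ the space-time box $\{y\}\times[s,s+\tau]$. Whenever two boxes overlap in time and are within spatial distance 2 in the maximum norm, replace them by the smallest box containing both. A box built from $j$ rings has sides less than $2j$, lasts at most $j\tau$, and ends a time $\tau$ after its last ring.

If a box with more than $k$ rings appears, the first one has at most $2k$. Some noisy ring then has at least $k-1$ others within distance $4k$ and time $2k\tau$. The mean number in such a window is at most $k^{-28}$, so this has probability at most $T^3k^{-28(k-1)}$.

Otherwise no final box touches both faces. A site outside the boxes present at a given time has at most one neighbour in them and at most one outside the slab, so it cannot join $M$. Condition on the noisy rings and apply Lemma 2 to the last period $\tau$ of each box. All boxes are empty when they end, except with probability at most $T^32^{-k^2}$.

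Apart from these errors, $x\in M$ requires a noisy ring within distance $2k$ during the preceding time $k\tau$. Altogether, $x$ is minus with probability at most $k^{-20}$. The sites near the lateral faces number $O(kT\ell^2)$, which is negligible because $\ell\ge T^2$. ∎

*Proof of the Proposition.* The first step aligns the slabs. Cut them into cubes of side $w$, whose surfaces contain $O(A)$ sites in total. During the first sweep with $\beta\in[20m,20m+1]$, require each surface site to have no minus ring and to have a plus ring with $U\le e^{-12(20m+1)}$. This makes all surfaces plus and has probability $e^{-O(mA)}$.

During the next $\tau$ sweeps, require that no noisy ring falls in the slabs. This has probability at least $e^{-A}$. The surfaces then stay plus, because a strict majority of the bonds of each surface site are positive bonds to other surface sites. By Lemma 2 the cube interiors become plus on independent events of probability at least $1/2$. All slabs are therefore plus at this time with probability at least $e^{-CmA}$. Condition on that event, so that Lemma 3 applies from then on.

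The second step shows that the gaps follow the slabs. It uses Holley's free-energy method [13]; see also Ref. [14]. Let $q$ be the conditioned law, $\pi$ the Gibbs law at the current $\beta$, and $f=q/\pi$. With $\sigma^x$ denoting $\sigma$ flipped at $x$, put
$$\mathcal E_K=\tfrac12\sum_\sigma\sum_{x\in K}\pi(\sigma)c_x(\sigma)\big(\sqrt{f(\sigma^x)}-\sqrt{f(\sigma)}\big)^2 .$$
At constant $\beta$, the relative entropy of $q$ with respect to $\pi$ falls at rate at least $4\mathcal E_\Lambda$. A step $\Delta\beta$ raises it by at most $6|\Lambda|\Delta\beta$. On entering the window $\beta\in[m^3,m^3+1]$ it is $O(m^3|\Lambda|)$. Hence there is a time $s$, with $[s,s+1]$ inside this window, at which
$$\mathcal E_\Lambda\le Cm^3kA\,e^{-\sqrt k}.\tag{5}$$

Divide the gaps into unions $K$ of columns, of size $a\times a\times h$. Let $\theta\sigma$ be $\sigma$ with $K$ set to plus. Violations of $\theta\sigma$ that touch $K$ involve a lateral bond or a minus cap, so their energy is at most $8ah+4Q_K$. By (3),
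$$H(\sigma)-H(\theta\sigma)\ge D_K/(16h)-b_K,\qquad b_K=8ah+6Q_K .$$
On the event $F_K=\{D_K\ge32hb_K\}$ the right side is at least $D_K/(32h)$.

Join $\sigma$ to $\theta\sigma$ by flipping the minus spins of $K$ one at a time. Then $f(\sigma)$ is at most $2f(\theta\sigma)$ plus $2|K|$ times the sum of the squared increments of $\sqrt f$ along this path. Each transition is used by at most $2^{|K|}$ paths and has rate at least $e^{-12\beta}$. Along a path, $\pi$ changes by at most a factor $e^{12\beta|K|}$. Multiplying by $\pi(\sigma)$ and summing over $F_K$ gives
$$q(F_K)\le2\sum_{d\ge1}|K|^de^{-m^3d/(32h)}+4|K|2^{|K|}e^{12\beta(|K|+1)}\mathcal E_K\le k^{-3}+e^{m^{19}}\mathcal E_K .$$

Now sum $\langle D_K\rangle_q\le32h\langle b_K\rangle_q+|K|\,q(F_K)$ over the $A/a^2$ sets $K$. Use Lemma 3 for the caps, and use (5) together with $\sqrt k=e^{m/2}\gg m^{19}$. The dominant term is $256h^2A/a$, so the total number $D$ of minus spins in $\Lambda$ has mean $O(m^{-4}A)$. At time $s$ the state therefore lies in
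$$\mathcal N=\{\sigma: D\le m^{-3}A\}$$
with probability at least $1/2$.

Any $X\in\mathcal N$ passes to any $Y\in\mathcal N$ during $[s,s+1]$ with probability at least $e^{-CA}$. To see this, consider the at most $14m^{-3}A$ sites that are minus in $X$ or $Y$, or adjacent to such a site. At each of them require a ring of the sign of $Y$ with $U\le e^{-12(m^3+1)}$, and no ring of the opposite sign. Elsewhere a flip costs at least 2, so it suffices to exclude minus rings with $U\le e^{-2m^3}$. Both requirements have probability $e^{-O(A)}$.

The third step carries the state through the rest of the cooling, by time reversal [15]. Let $r$ be the law obtained by starting from $+$ and running the schedule backwards from $t$ to $s+1$. Let $\beta_1\le\dots\le\beta_n$ be the values taken during $[s+1,t]$, and let $Y=Y_0,\dots,Y_n=+$ be the states at the ends of these stages. By detailed balance, the ratio of the forward to the backward probability of this sequence is
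$$\exp\Big[\beta_1\hat H(Y)+\sum_{j=1}^{n-1}(\beta_{j+1}-\beta_j)\hat H(Y_j)\Big].$$
Since $\hat H\ge0$, the forward transition probability satisfies
$$1\ge P_{s+1,t}(Y,+)\ge e^{m^3\hat H(Y)}\,r(Y).\tag{6}$$

By Lemma 3, with $r$-probability at least $1-1/k$ the slabs contain at most $k^{-17}A$ minus spins. If in addition $D>m^{-3}A$, then (3) gives $\hat H\ge D/(32h)$. For each such $D$ there are at most $(e|\Lambda|/D)^D\le k^{2D}$ configurations, and by (6) each has $r\le k^{-3D}$. Thus $r(\mathcal N)\ge1/2$, and (6) gives $\sum_{Y\in\mathcal N}P_{s+1,t}(Y,+)\ge1/2$. Multiplying the bounds from the three steps proves the Proposition. ∎

*Proof of the Theorem.* Suppose that the sample contains a copy of $B$, and let $\eta$ be any configuration outside it. Set to zero the $O(k\ell^2)$ couplings that touch the margin. The stack, the margin spins and the exterior then evolve independently. By Lemma 1 this changes each probability by at most a factor $e^{O(\kappa k\ell^2)}=e^{O(A)}$. The exterior factor cancels in ratios, so the Proposition gives
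$$\frac{\mu_t(+,\eta)}{\sum_{\xi\in\mathcal C}\mu_t(\xi,\eta)}\ge\delta:=e^{-C'mA},\qquad t\in[t_r,T],\tag{7}$$
with an absolute constant $C'$. Under the uniform law on $\mathcal C$, on the other hand, (4) shows that the probe spins agree with probability at most $\delta/8$, because $h/m\to\infty$.

Let $S$ be an array of $g^3$ blocks joined by positive bonds, with $g=\lceil48|B|/\delta\rceil$. At most $6g^2|B|$ bonds leave $S$. In a ground state of the whole sample, setting $S$ to plus cannot lower the energy, so $S$ contains at most $6g^2|B|$ violations. Hence in *every* ground state all but a fraction $\delta/8$ of its blocks are clean.

Place in the lattice a maximal regular packing of boxes congruent to $S$. Each independently carries the couplings of $S$ with probability at least $\min(p,1-p)^{3|S|}$. By Chernoff's bound, the copies of $S$ contain $n_B\ge c_1N$ blocks in total with probability at least $1-e^{-c_1N}$, for some $c_1>0$. Fix such couplings, and let $Z$ count the clean blocks among these whose probe spins agree.

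Condition a ground state on the set of clean blocks, on their outer layers and on all spins outside them. The compatible ground states are exactly the free choices of an element of $\pm\mathcal C$ for each clean block, with the sign fixed by its outer layer. Under $\rho$ these choices are independent and uniform, so $Z$ is stochastically dominated by ${\rm Bin}(n_B,\delta/8)$. Under $\mu_t(\cdot\,|G)$, by (7) and spin-flip symmetry, each clean block is constant with probability at least $\delta$, given all the others. So $Z$ dominates ${\rm Bin}(\lceil n_B/2\rceil,\delta)$. For the set $F=\{\sigma\in G: Z\le\delta n_B/3\}$, Chernoff's bound gives
$$\rho(F)\ge1-e^{-\delta n_B/C},\qquad\mu_t(F)\le e^{-\delta n_B/C}\mu_t(G).$$

A run that visits $F$ during $[t_r,T]$ either ends in $F$ or jumps out of it, and jumps occur at rate at most $N$. The stored state is a ground state with probability at least $\sup_{t\in[t_r,T]}\mu_t(G)$. Therefore $\nu(F)\le(1+NT)e^{-\delta n_B/C}$, which proves (1).

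The mean number of agreeing probes is at least $(1-o(1))\delta n_B/3$ under $\nu$. Under $\rho$ it is at most $\delta n_B/4$, even if all blocks that are not clean are counted. The correlations of the $n_B$ probes thus differ by at least $\delta n_B/7$ in total, and the Cauchy–Schwarz inequality gives (2). ∎

The schedule may also lengthen with the system. Statement (1) needs only that half of the blocks are clean, for which $g=12|B|$ suffices. Then $|S|$ and $\ln(1/\delta)$ are bounded by a power of $\kappa$. For slow schedules with $\beta_f\le\ln T$, the distance in (1) consequently tends to 1 uniformly for $T_0\le T\le(\ln L)^\gamma$, with some $\gamma>0$.

The result has limits. The constant $T_0$ is very large and $c$ is very small, so it gives no estimate for lattices that can be simulated. The final inverse temperature must reach $(\ln\ln T)^3$, so a ladder stopped at $\beta=3$, as in Ref. [1], is not covered. The proof also does not determine the shift of $\langle|q|\rangle$, and it does not treat the genetic algorithm.

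What it establishes is that the limits of slow cooling and large volume cannot be exchanged. At fixed $L$, slow enough cooling gives equal weights. At a fixed slow schedule, a large enough sample gives almost only ground states that are exponentially atypical of the thermodynamic distribution. The proof traces this to the overweighting of valleys of low entropy, the same tendency that Hartmann observed numerically for the genetic algorithm [3]. Neither repeating the runs nor checking their energies removes it.

---

[1] A. W. Sandvik, Europhys. Lett. **45**, 745 (1999); reply by A. K. Hartmann, *ibid.* **45**, 747 (1999).

[2] A. K. Hartmann, Europhys. Lett. **40**, 429 (1997).

[3] A. K. Hartmann, arXiv:cond-mat/9904364.

[4] A. K. Hartmann and F. Ricci-Tersenghi, arXiv:cond-mat/0108307.

[5] J. J. Moreno, H. G. Katzgraber, and A. K. Hartmann, arXiv:cond-mat/0209248.

[6] Y. Matsuda, H. Nishimori, and H. G. Katzgraber, arXiv:0808.0365; M. Hitomi and M. Ohzeki, arXiv:2610.29035.

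[7] I. Ali, M. H. Khan, and S. Ahmad, arXiv:2611.29041.

[8] Z. Chen, D. Mikulincer, D. Reichman, and A. S. Wein, arXiv:2312.13554.

[9] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[10] I. Hen *et al.*, Phys. Rev. A **92**, 042325 (2015).

[11] L. R. Fontes, R. H. Schonmann, and V. Sidoravicius, Commun. Math. Phys. **228**, 495 (2002).

[12] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[13] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[14] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu, arXiv:2405.20849.

[15] G. E. Crooks, J. Stat. Phys. **90**, 1481 (1998); R. M. Neal, Stat. Comput. **11**, 125 (2001).
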